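\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ip}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Self-intersection local time of the fBm for every Hurst parameter]{Functional limits of the self-intersection local time of fractional Brownian motion for every Hurst parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a fractional Brownian motion in $\R^d$, $d\ge2$, with Hurst parameter $H$, and let
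\[
I_T^\eps=\int_0^T\int_0^t p_\eps(B_t-B_s)\,ds\,dt,
\]
where $p_\eps$ is the heat kernel. We prove a functional limit theorem for $I^\eps-\E[I^\eps]$ for every $d\ge2$ and every $H\in(0,1)$. On the critical line $Hd=\frac32$ the limit is a Brownian motion, which settles the remaining case of a conjecture of Hu and Nualart. For $d=2$ and $H=\frac34$ the fluctuations have order $(\log(1/\eps))^{3/2}$, and the limit is $\frac1{12\pi}$ times a standard Brownian motion. In all regimes the convergence holds in H\"older norms, up to the optimal exponent, and together with all moments.
\end{abstract}

\maketitle

\section{Introduction}

Let $B=\{B_t\}_{t\ge0}$ be a fractional Brownian motion in $\R^d$, $d\ge2$, with Hurst parameter $H\in(0,1)$. Its self-intersection local time is the formal integral of $\delta(B_t-B_s)$ over $0\le s\le t\le T$. It is studied through the approximation
\[
I_T^\eps:=\int_0^T\int_0^t p_\eps(B_t-B_s)\,ds\,dt,
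\qquad p_\eps(x):=(2\pi\eps)^{-\frac d2}e^{-\frac{|x|^2}{2\eps}}.
\]
For Brownian motion, Varadhan \cite{Va} showed that $I_T^\eps-\E[I_T^\eps]$ converges when $d=2$. Yor \cite{Yo} and Calais and Yor \cite{CaYo}, working with other approximations, found Gaussian limits when $d\ge3$. Rosen \cite{Ro} treated the planar fractional case with $\frac12<H<\frac34$. In general dimension, Hu and Nualart \cite{HuNu} proved that $I_T^\eps-\E[I_T^\eps]$ converges in $L^2(\Omega)$ exactly when $H<\frac3{2d}$. They also proved a central limit theorem at a fixed time $T$ for $\frac3{2d}\le H<\frac34$, and they conjectured convergence to a Brownian motion throughout this range. The case $H\ge\frac34$ was posed as an open problem. Jaramillo and Nualart \cite{JaNu} answered both questions under the condition $Hd>\frac32$.

To state these results and ours, define, for $\frac3{2d}\le H\le\frac34$,
\[
\nu:=\begin{cases}
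0&\text{if }\frac3{2d}<H<\frac34,\\
1&\text{if }d\ge3\text{ and }H\in\{\frac3{2d},\frac34\},\\
3&\text{if }d=2\text{ and }H=\frac34.
\end{cases}
\]
For $0<\eps<1/e$ we set $Z_T^\eps:=z_\eps(I_T^\eps-\E[I_T^\eps])$, where $z_\eps$ and an exponent $\gamma$ are given by
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
 & z_\eps & \gamma\\ \hline
H<\frac3{2d} & 1 & \min(1,2-Hd)\\
\frac3{2d}\le H\le\frac34 & \eps^{\frac d2-\frac3{4H}}(\log(1/\eps))^{-\frac\nu2} & \frac12\\
H>\frac34 & \eps^{\frac d2-\frac3{2H}+1} & 2H-1
\end{array}
\]
For $H>\frac34$, the second order Hermite process $X^j$ of the component $B^{(j)}$ is defined by
\[
X_T^j:=\lim_{h\to0}h^{-2}\int_0^T\big((B^{(j)}_{s+h}-B^{(j)}_s)^2-h^{2H}\big)\,ds\quad\text{in }L^2(\Omega).
\]
We also put
\[
\Lambda:=\frac{(2\pi)^{-\frac d2}}2\int_0^\infty(1+u^{2H})^{-\frac d2-1}u^2\,du.
\]

\begin{theorem}[\cite{HuNu,JaNu}]\label{thm:known}\leavevmode
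\begin{enumerate}
\item[(a)] If $H<\frac3{2d}$, then for each $T$ the variables $Z_T^\eps$ converge in $L^2(\Omega)$ to a limit $Z_T$, the renormalized self-intersection local time.
\item[(b)] If $\frac3{2d}<H\le\frac34$, then $Z^\eps$ converges in law in $C[0,\infty)$ to a multiple of a Brownian motion.
\item[(c)] If $H>\frac34$, then for each $T$ the variables $Z_T^\eps$ converge in $L^2(\Omega)$ to $Z_T:=-\Lambda\sum_{j=1}^dX_T^j$, and $Z^\eps$ converges in law to $Z$ in $C[0,\infty)$.
\end{enumerate}
\end{theorem}

The line $Hd=\frac32$ is left open in \cite{JaNu}. Tightness is obtained there from moments of order $2<p<\frac{4Hd}3$, and this range is empty when $Hd=\frac32$. The point $d=2$, $H=\frac34$ of this line is not covered by the fixed time theorem of \cite{HuNu} either, a gap noted by Jung and Markowsky \cite{JuMa}.

Our purpose is to settle these cases and to strengthen the convergence in all the others. We write $C^\alpha[0,K]$ for the closure of $C^1[0,K]$ in the H\"older norm of order $\alpha$.

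\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\frac3{2d}\le H\le\frac34$. Let $W$ be a standard Brownian motion independent of $B$, and let $\sigma\in(0,\infty)$ be given by \eqref{eq:sigma}. For all $K>0$ and $0<\alpha<\frac12$,
\[
(B,Z^\eps)\xrightarrow{\ Law\ }(B,\sigma W)\quad\text{in }C([0,K];\R^d)\times C^\alpha[0,K],
\]
as $\eps\to0$. Moreover, $\E[\Phi(Z^\eps)]\to\E[\Phi(\sigma W)]$ for every continuous function $\Phi:C^\alpha[0,K]\to\R$ of polynomial growth. For $d=2$ and $H=\frac34$ the convergence reads
\[
\left\{\frac{I_T^\eps-\E[I_T^\eps]}{(\log(1/\eps))^{3/2}}\right\}_{T\ge0}\xrightarrow{\ Law\ }\left\{\frac{W_T}{12\pi}\right\}_{T\ge0}.
\]
\end{theorem}

The main ingredient is an estimate for the increments with no restriction on $p$ or $H$.

\begin{theorem}\label{thm:moments}
Let $d\ge2$, $0<H<1$, $2\le p<\infty$ and $K>0$. If $Hd\ne1$, there is a constant $C$ such that
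\[
\E\big[|Z_{T_2}^\eps-Z_{T_1}^\eps|^p\big]\le C|T_2-T_1|^{\gamma p}
\]
for all $T_1,T_2\in[0,K]$ and $0<\eps<1/e$. If $Hd=1$, the same holds with any exponent in $(0,1)$ in place of $\gamma$.
\end{theorem}

Let us describe the proof. The use of Meyer's inequalities to bound a centered variable $F$ through $D^2L^{-1}F$ is due to Jaramillo and Nualart \cite{JaNu}. It was adapted to the Breuer--Major theorem in \cite{NoNu,CaNoNu}, and our Lemma \ref{lem:onescale} is a version of that argument for blocks. In \cite{JaNu}, Minkowski's inequality is applied under the integrals in $s$ and $t$. The variables $p_\eps(B_t-B_s)$ have large high moments, and this restricts $p$. We first cut the triangle $\{s\le t\}$ into dyadic squares, as in Le Gall's treatment of Varadhan's renormalization \cite{LG}. The integral over one square has well behaved moments of every order. Squares of the same size are then summed using the angle between the Gaussian spaces of two intervals.

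Adding up the sizes by the triangle inequality gives the right order except when $Hd=\frac32$ and $d\ge3$, where it loses a factor $\sqrt{\log(1/\eps)}$. In that case we show that the images under $D^2L^{-1}$ of two different scales are nearly orthogonal in $(\Hg^d)^{\otimes2}$, where $\Hg$ is the Hilbert space of the fractional Brownian motion. The $L^1(\Omega)$ norm of their inner product is estimated with second moments only, and interpolation carries the decay to every $L^p(\Omega)$.

The same decomposition bounds the contractions of the chaotic kernels. This gives a single proof of Theorem \ref{thm:main} for the whole range, which does not use Theorem \ref{thm:known}(b). In the two remaining regimes we obtain the following.

\begin{theorem}\label{thm:strong}
Let $d\ge2$, and suppose that $H<\frac3{2d}$ or $H>\frac34$. The limit $Z$ in Theorem \ref{thm:known} has a version such that, for all $K>0$, $0<\alpha<\gamma$ and $1\le p<\infty$,
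\[
\lim_{\eps\to0}\E\big[\|Z^\eps-Z\|_{C^\alpha[0,K]}^p\big]=0.
\]
\end{theorem}

In particular, the renormalized self-intersection local time has moments of all orders whenever it exists in $L^2(\Omega)$. Hu, Nualart and Song \cite{HuNuSo} obtained this, and even some exponential moments, for $H<\min(\frac3{2d},\frac2{d+1})$. Their condition excludes $d=2$, $\frac23\le H<\frac34$.

\medskip
\noindent\textbf{Remark.} The threshold $\gamma$ cannot be raised. For $Hd>1$ the limit is a nonzero self-similar process of index $\gamma$, so it is not almost surely H\"older continuous of a larger order. For $Hd\le1$ we already have $\gamma=1$. Theorem \ref{thm:main} also fails for $\alpha=\frac12$, by L\'evy's modulus of continuity. We do not address rates of convergence.

\medskip
Section 2 collects the tools from Malliavin calculus and the chaos expansion. Section 3 contains the estimates for moments, variances and contractions. The three theorems are proved in Section 4. Section 5 contains the technical lemmas, whose proofs do not depend on Sections 3 and 4.

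\section{Preliminaries}

The letter $C$ denotes constants that may depend on $d$, $H$, $K$ and on the exponents under consideration, but on nothing else. We write $\|\cdot\|$ for Hilbert norms and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm of a real or Hilbert valued variable. We set $\overline F:=F-\E[F]$.

\subsection{Malliavin calculus and local subspaces}
Our reference is \cite{Nu}. Let $\Hg$ be the completion of the step functions on $[0,\infty)$ for the inner product
\[
\Ip{\one_{[0,s]},\one_{[0,t]}}=\tfrac12\big(s^{2H}+t^{2H}-|t-s|^{2H}\big).
\]
Then $B$ defines an isonormal process on $\Hg^d=\R^d\otimes\Hg$. We denote by $I_n$ the multiple integral of order $n$, by $J_n$ the projection on the $n$th chaos, by $D$ the Malliavin derivative, and by $L^{-1}=-\sum_{n\ge1}n^{-1}J_n$ the pseudo-inverse of the Ornstein--Uhlenbeck generator. The operator $R:=-D^2L^{-1}$ vanishes on the chaoses of order $0$ and $1$, and
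\begin{equation}\label{eq:R}
RI_n(f)=(n-1)I_{n-2}(f),\qquad n\ge2,
\end{equation}
where the right-hand side takes values in $(\Hg^d)^{\otimes2}$. For $2\le p<\infty$, Meyer's inequalities give
\begin{equation}\label{eq:Meyer}
\|RF\|_p\le C\|F\|_p,\qquad\text{and}\qquad \|F\|_p\le C\|RF\|_p\quad\text{if }J_0F=J_1F=0.
\end{equation}
The first bound is \cite[Theorem 1.5.1]{Nu} applied to $L^{-1}F$. The second follows from \cite[Proposition 1.5.8]{Nu}, since $F$ is the divergence of $-DL^{-1}F$ and $\E[DL^{-1}F]=0$.

For a compact interval $U$, let $\Hg_U$ be the closed span in $\Hg$ of the indicators of subintervals of $U$. Let $\Pi_U$ be the orthogonal projection on $\Hg_U$, which we also let act on each component of $\Hg^d$. Define
\[
\varrho(U,V):=\sup\{|\Ip{f,g}|: f\in\Hg_U,\ g\in\Hg_V,\ \|f\|=\|g\|=1\}.
\]
This is the operator norm of $\Pi_U\Pi_V$. Hence
\begin{equation}\label{eq:tensor}
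\|\Pi_U^{\otimes n}f\|\le\varrho(U,V)^n\|f\|\qquad\text{for }f\in(\Hg_V^d)^{\otimes n}.
\end{equation}
If $F\in L^2(\Omega)$ is a function of the increments of $B$ in $U$, then its $n$th chaotic kernel lies in $(\Hg_U^d)^{\otimes n}$. In particular, $RF\in(\Hg_U^d)^{\otimes2}$ almost surely.

\subsection{A criterion for Gaussian limits}
We use the theorems of Nualart and Peccati \cite{NuPe} and Peccati and Tudor \cite{PeTu} in the following form; see also \cite[Theorem 3]{HuNu}.

\begin{theorem}\label{thm:PT}
Let $F_N^i=\sum_{n\ge1}I_n(f^i_{n,N})$, $1\le i\le k$, be square integrable. Assume that, as $N\to\infty$:
\begin{enumerate}
\item[(i)] $n!\langle f^i_{n,N},f^j_{n,N}\rangle\to C_n^{ij}$ for all $n,i,j$;
\item[(ii)] $\E[(F_N^i)^2]\to\sum_nC_n^{ii}<\infty$ for all $i$;
\item[(iii)] the contractions satisfy $\|f^i_{n,N}\otimes_rf^i_{n,N}\|\to0$ for all $i$ and $1\le r<n$.
\end{enumerate}
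Then $(F_N^1,\dots,F_N^k)$ converges in law to a centered Gaussian vector with covariance $\sum_nC_n$.
\end{theorem}

Conditions (i) and (ii) imply the usual requirement that the tails of the chaos expansions be asymptotically negligible.

\subsection{Scaling and chaos expansion}
Put
\[
g_{s,t}:=p_1(B_t-B_s),\qquad Y_N:=\int_0^N\int_0^tg_{s,t}\,ds\,dt.
\]
By self-similarity, if $N=\eps^{-\frac1{2H}}$, then
\begin{equation}\label{eq:scaling}
\{(B_T,I_T^\eps)\}_{T\ge0}\overset{Law}{=}\{(N^{-H}B_{NT},N^{Hd-2}Y_{NT})\}_{T\ge0}.
\end{equation}
For $N>0$ define $\lambda_N:=\log(e+N)$ and
\[
A(N):=\begin{cases}
N^{2-Hd}&\text{if }H<\frac3{2d},\\
N^{\frac12}\lambda_N^{\nu/2}&\text{if }\frac3{2d}\le H\le\frac34,\\
N^{2H-1}&\text{if }H>\frac34.
\end{cases}
\]
With $N=\eps^{-\frac1{2H}}$ we then have
\begin{equation}\label{eq:norm}
\sup_{0<\eps<1/e}z_\eps N^{Hd-2}A(N)<\infty,\qquad
\lim_{\eps\to0}z_\eps N^{Hd-2}A(N)=(2H)^{-\frac\nu2}\ \text{ if }\tfrac3{2d}\le H\le\tfrac34.
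\end{equation}

Define $\beta_q$ by $\sum_{q\ge0}\beta_qy^q=(2\pi)^{-d}(1-y)^{-d/2}$. Since $d\ge2$,
\begin{equation}\label{eq:beta}
\beta_1=\frac d2(2\pi)^{-d},\qquad \frac{\beta_q}{\beta_{q-1}}=\frac{\frac d2+q-1}q\le\frac d2\quad(q\ge1).
\end{equation}
The chaos expansion of $g_{s,t}$ is computed in \cite[Lemma 7]{HuNu} and \cite[Section 2.4]{JaNu}. Identifying $(\Hg^d)^{\otimes n}$ with $(\R^d)^{\otimes n}\otimes\Hg^{\otimes n}$, it reads
\begin{equation}\label{eq:chaos}
g_{s,t}=\sum_{q\ge0}I_{2q}\big(\mathbf a_q(t-s)\otimes\one_{[s,t]}^{\otimes2q}\big),
\end{equation}
where the symmetric tensors $\mathbf a_q(u)\in(\R^d)^{\otimes2q}$ satisfy
\begin{equation}\label{eq:aq}
(2q)!\Ip{\mathbf a_q(u_1),\mathbf a_q(u_2)}=\beta_q\big((1+u_1^{2H})(1+u_2^{2H})\big)^{-\frac d2-q}.
\end{equation}
Following the notation of \cite{JaNu}, for $x,\eps\ge0$ and $u_1,u_2>0$ we set
\begin{align*}
\mu(x,u_1,u_2)&:=\Ip{\one_{[0,u_1]},\one_{[x,x+u_2]}},\\
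G^{(q)}_{\eps,x}(u_1,u_2)&:=\big((\eps+u_1^{2H})(\eps+u_2^{2H})\big)^{-\frac d2-q}\mu(x,u_1,u_2)^{2q},
\end{align*}
and $F_{\eps,x}:=\sum_{q\ge1}\beta_qG^{(q)}_{\eps,x}$. Thus
\begin{equation}\label{eq:cov}
\E\big[J_{2q}(g_{s,s+u_1})J_{2q}(g_{s+x,s+x+u_2})\big]=\beta_qG^{(q)}_{1,x}(u_1,u_2)\ge0.
\end{equation}
The constant in Theorem \ref{thm:main} is
\begin{equation}\label{eq:sigma}
\sigma^2:=\begin{cases}
2\int_{\R_+^3}F_{1,x}(u_1,u_2)\,dx\,du_1du_2&\text{if }\frac3{2d}<H<\frac34,\\[3pt]
\frac1H\int_{\R_+^2}F_{0,1}(u_1,u_2)\,du_1du_2&\text{if }H=\frac3{2d},\ d\ge3,\\[3pt]
\frac{3d}8\Lambda^2&\text{if }H=\frac34,\ d\ge3,\\[3pt]
\frac1{144\pi^2}&\text{if }H=\frac34,\ d=2.
\end{cases}
\end{equation}

\section{Moments and covariances of \texorpdfstring{$Y_N$}{Y} and of its chaotic components}

\subsection{Dyadic decomposition}
For $0\le a\le b\le c\le\infty$ with $b<\infty$, and for $x,y\in[0,\infty]$, define
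\[
Q(a,b,c):=\int_a^b\int_b^cg_{s,t}\,dt\,ds,\qquad m(x,y):=\int_0^x\int_0^y(1+v+w)^{-Hd}\,dw\,dv,
\]
and write $m(x):=m(x,x)$. By Lemma \ref{lem:rect}, for every $p<\infty$,
\begin{equation}\label{eq:rect}
\|Q(a,b,c)\|_p\le C\,m(b-a,c-b).
\end{equation}
We have $m(x)\le x^2$, and $m(x)\le Cx^{2-Hd}$ if $Hd<2$. If $Hd>1$, then
\begin{equation}\label{eq:minf}
m(x,\infty)=\frac1{Hd-1}\int_0^x(1+v)^{1-Hd}\,dv\le Cx^\zeta
\quad\text{whenever }0<\zeta\le1,\ \zeta\ge2-Hd.
\end{equation}

Fix $N>0$. For $k\ge0$, let $\Dc_k$ be the partition of $[0,N]$ into $2^k$ intervals of length $\ell_k:=2^{-k}N$. For an interval $U=[a,c]$ with midpoint $b$, put $\xi_U:=\overline{Q(a,b,c)}$. Up to a null set, the squares $[a,b]\times[b,c]$ associated with $U\in\bigcup_k\Dc_k$ partition $\{0\le s\le t\le N\}$. Hence
\begin{equation}\label{eq:dyadic}
\overline{Y_N}=\sum_{k\ge0}\eta_k,\qquad\eta_k:=\sum_{U\in\Dc_k}\xi_U.
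\end{equation}
The series converges in $L^\infty(\Omega)$, because $g_{s,t}$ is bounded. Each $\xi_U$ is a function of the increments of $B$ in $U$, and it has only chaotic components of even order at least $2$. By \eqref{eq:Meyer} and \eqref{eq:rect},
\begin{equation}\label{eq:xi}
\|\xi_U\|_p+\|R\xi_U\|_p\le C\,m(\ell_k)\qquad(U\in\Dc_k,\ 2\le p<\infty).
\end{equation}

When $Hd\ge\frac32$ we use the notation $\theta:=\min(Hd-\frac32,\frac14)$ and $\omega_k:=\ell_k^{-1/2}m(\ell_k)$. Taking $\zeta=\frac12-\theta$ in \eqref{eq:minf} gives
\begin{equation}\label{eq:omega}
\omega_k\le C\min(\ell_k^{3/2},\ell_k^{-\theta})\le C.
\end{equation}
At most $C\lambda_N$ indices $k$ satisfy $\ell_k\ge1$. Summing geometric series, we obtain for $a\in\{0,\frac12\}$
\begin{equation}\label{eq:omegasum}
\sum_{k\ge0}(k+1)^a\omega_k\le\begin{cases}C\lambda_N^a&\text{if }Hd>\frac32,\\ C\lambda_N^{a+1}&\text{if }Hd=\frac32.\end{cases}
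\end{equation}
If $\frac3{2d}\le H\le\frac34$, then $\theta>0$ or $\nu>0$. Therefore, in this range,
\begin{equation}\label{eq:negl}
m(N,\infty)\le CN^{\frac12-\theta}=o(A(N))\qquad\text{as }N\to\infty.
\end{equation}

\subsection{Moments of all orders}
We begin with a single scale.

\begin{lemma}\label{lem:onescale}
For $2\le p<\infty$ and $k\ge0$,
\[
\|\eta_k\|_p\le C\,m(\ell_k)\times\begin{cases}
2^{k/2}&\text{if }H<\frac34,\\
2^{k/2}\sqrt{k+1}&\text{if }H=\frac34,\\
2^{k(2H-1)}&\text{if }H>\frac34.
\end{cases}
\]
\end{lemma}

\begin{proof}
Since $R\xi_U\in(\Hg_U^d)^{\otimes2}$, inequality \eqref{eq:tensor} gives
\[
|\Ip{R\xi_U,R\xi_V}|\le\varrho(U,V)^2\|R\xi_U\|\,\|R\xi_V\|\quad\text{almost surely.}
\]
By \eqref{eq:Meyer}, the Minkowski and Cauchy--Schwarz inequalities, and \eqref{eq:xi},
\[
\|\eta_k\|_p^2\le C\Big\|\sum_{U,V\in\Dc_k}\Ip{R\xi_U,R\xi_V}\Big\|_{p/2}
\le C\,m(\ell_k)^2\sum_{U,V\in\Dc_k}\varrho(U,V)^2.
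\]
By \eqref{eq:rhoij}, the last sum is at most $C2^k\sum_{i=1}^{2^k}i^{4H-4}$.
\end{proof}

The next lemma compares two scales on the critical line.

\begin{lemma}\label{lem:twoscale}
Let $Hd=\frac32$ and $d\ge3$. For $2\le p<\infty$ and $j,k\ge0$,
\[
\|\Ip{R\eta_j,R\eta_k}\|_{p/2}\le CN\,2^{-\frac{H|k-j|}{2(p-1)}}.
\]
\end{lemma}

\begin{proof}
Here $H\le\frac12$ and $m(x)\le C\sqrt x$. Assume that $j\le k$, put $n:=2^{k-j}$, and fix $V\in\Dc_j$.

\medskip\noindent\textit{Step 1.} We claim that
\begin{equation}\label{eq:step1}
\sum_{U\in\Dc_k}\|\Pi_U^{\otimes2}R\xi_V\|_2^2\le C\ell_j\,n^{-H}.
\end{equation}
Let $[s,t]$ and $[s',t']$ be subintervals of $[0,N]$ of lengths $u,u'>0$. Consider the unit vectors $e:=u^{-H}\one_{[s,t]}$ and $e':=(u')^{-H}\one_{[s',t']}$, and put $\mu:=\Ip{\one_{[s,t]},\one_{[s',t']}}$. By \eqref{eq:R}, \eqref{eq:chaos} and \eqref{eq:aq},
\[
\E\Ip{\Pi_U^{\otimes2}Rg_{s,t},\Pi_U^{\otimes2}Rg_{s',t'}}
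=\Ip{\Pi_U\one_{[s,t]},\Pi_U\one_{[s',t']}}^2\sum_{q\ge1}\frac{2q-1}{2q}\,
\frac{\beta_q\,\mu^{2q-2}}{\big((1+u^{2H})(1+(u')^{2H})\big)^{\frac d2+q}}.
\]
We use \eqref{eq:beta} and shift the index $q$ by one. The resulting series is the chaos expansion of $\E[g_{s,t}g_{s',t'}]$, divided by $(1+u^{2H})(1+(u')^{2H})$. Thus
\begin{equation}\label{eq:proj}
\E\Ip{\Pi_U^{\otimes2}Rg_{s,t},\Pi_U^{\otimes2}Rg_{s',t'}}\le\frac d2\,\|\Pi_Ue\|^2\|\Pi_Ue'\|^2\,\E[g_{s,t}g_{s',t'}].
\end{equation}
Put $w(u):=\min(1,(\ell_k/u)^H)$. Since $H\le\frac12$, Lemma \ref{lem:schur} gives
\[
\sum_{U\in\Dc_k}\|\Pi_Ue\|^2\le C,\qquad\max_{U\in\Dc_k}\|\Pi_Ue\|\le Cw(u).
\]
Hence $\sum_U\|\Pi_Ue\|^4\le Cw(u)^2$, and so $\sum_U\|\Pi_Ue\|^2\|\Pi_Ue'\|^2\le Cw(u)w(u')$.

Let $V^-$ and $V^+$ be the left and right halves of $V$. We sum \eqref{eq:proj} over $U$ and integrate both $(s,t)$ and $(s',t')$ over $V^-\times V^+$. This yields
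\[
\sum_{U\in\Dc_k}\|\Pi_U^{\otimes2}R\xi_V\|_2^2\le C\Big\|\int_{V^-\times V^+}w(t-s)g_{s,t}\,ds\,dt\Big\|_2^2.
\]
Let $h:=n^{1/2}\ell_k=n^{-1/2}\ell_j$. Where $t-s\le h$, both $s$ and $t$ lie within distance $h$ of the midpoint of $V$. Where $t-s>h$, we have $w(t-s)\le n^{-H/2}$. Since $g_{s,t}\ge0$, inequality \eqref{eq:rect} bounds the last $L^2(\Omega)$ norm by
\[
Cm(h)+Cn^{-H/2}m(\ell_j)\le C\ell_j^{1/2}\big(n^{-1/4}+n^{-H/2}\big)\le C\ell_j^{1/2}n^{-H/2}.
\]
This proves \eqref{eq:step1}.

\medskip\noindent\textit{Step 2.} We prove the lemma for $p=2$. Since $R\xi_U=\Pi_U^{\otimes2}R\xi_U$, it follows from \eqref{eq:xi} that
\[
\E|\Ip{R\xi_V,R\eta_k}|\le C\ell_k^{1/2}\sum_{U\in\Dc_k}\|\Pi_U^{\otimes2}R\xi_V\|_2.
\]
At most $3n$ intervals $U$ are contained in $V$ or in one of its neighbors in $\Dc_j$. By the Cauchy--Schwarz inequality and \eqref{eq:step1}, they contribute at most $C\ell_j^{1/2}n^{(1-H)/2}$ to the sum.

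For the other intervals, $\dist(U,V)=i\ell_k$ with an integer $i\ge n$, and each value of $i$ occurs at most twice. By \eqref{eq:tensor}, \eqref{eq:xi} and Lemma \ref{lem:angle}, they contribute at most
\[
C\ell_j^{1/2}(\ell_j\ell_k)^{2-2H}\sum_{i\ge n}(i\ell_k)^{4H-4}\le C\ell_j^{1/2}n^{2H-1}\le C\ell_j^{1/2}.
\]
Therefore $\E|\Ip{R\xi_V,R\eta_k}|\le C(\ell_j\ell_k)^{1/2}n^{(1-H)/2}=C\ell_jn^{-H/2}$. Summing over the $2^j$ intervals $V$ gives
\begin{equation}\label{eq:L1}
\|\Ip{R\eta_j,R\eta_k}\|_1\le CNn^{-H/2}.
\end{equation}

\medskip\noindent\textit{Step 3.} Let $S:=\Ip{R\eta_j,R\eta_k}$. By \eqref{eq:Meyer} and Lemma \ref{lem:onescale},
\[
\|S\|_p\le\|R\eta_j\|_{2p}\|R\eta_k\|_{2p}\le CN.
\]
H\"older's inequality gives $\|S\|_{p/2}\le\|S\|_1^{1/(p-1)}\|S\|_p^{(p-2)/(p-1)}$, and we conclude by \eqref{eq:L1}.
\end{proof}

\begin{proposition}\label{prop:moments}
For all $d\ge2$, $0<H<1$ and $2\le p<\infty$, we have $\|\overline{Y_N}\|_p\le CA(N)$ for every $N>0$.
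\end{proposition}

\begin{proof}
In all cases but one, we sum the bounds of Lemma \ref{lem:onescale} in \eqref{eq:dyadic}.

If $H<\frac3{2d}$, then $H<\frac34$ and $\|\eta_k\|_p\le CN^{2-Hd}2^{-k(\frac32-Hd)}$, which is summable.

If $\frac3{2d}<H<\frac34$, then $\|\eta_k\|_p\le C\sqrt N\omega_k$, and we apply \eqref{eq:omegasum} with $a=0$.

If $H=\frac34$, then $\|\eta_k\|_p\le C\sqrt N\sqrt{k+1}\,\omega_k$. By \eqref{eq:omegasum}, the sum is at most $C\sqrt N\lambda_N^{1/2}$ for $d\ge3$, and at most $C\sqrt N\lambda_N^{3/2}$ for $d=2$.

If $H>\frac34$, then by \eqref{eq:omega}
\[
\|\eta_k\|_p\le CN^{2H-1}\omega_k\ell_k^{\frac32-2H}\le CN^{2H-1}\min\big(\ell_k^{3-2H},\ell_k^{\frac32-2H}\big).
\]
The two exponents of $\ell_k$ have opposite signs, so the sum is at most $CN^{2H-1}$.

Finally, let $H=\frac3{2d}$ and $d\ge3$. Let $k_0\le C\lambda_N$ be the number of indices $k$ with $\ell_k\ge1$. By Lemma \ref{lem:onescale} and \eqref{eq:omega},
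\[
\sum_{k\ge k_0}\|\eta_k\|_p\le C\sqrt N\sum_{k\ge k_0}\ell_k^{3/2}\le C\sqrt N.
\]
By \eqref{eq:Meyer} and Lemma \ref{lem:twoscale},
\[
\Big\|\sum_{k<k_0}\eta_k\Big\|_p^2\le C\sum_{j,k<k_0}\|\Ip{R\eta_j,R\eta_k}\|_{p/2}\le CNk_0\le CN\lambda_N.\qedhere
\]
\end{proof}

\subsection{Variances and contractions}

\begin{proposition}\label{prop:var}
Let $\frac3{2d}\le H\le\frac34$. The limits
\[
\kappa_q:=\lim_{N\to\infty}\frac{\E[(J_{2q}Y_N)^2]}{A(N)^2}\quad(q\ge1),\qquad\kappa:=\lim_{N\to\infty}\frac{\Var Y_N}{A(N)^2}
\]
exist, and $\kappa=\sum_{q\ge1}\kappa_q=(2H)^\nu\sigma^2\in(0,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{eq:rect} and \eqref{eq:negl}, we may replace $Y_N$ by
\[
\widetilde Y_N:=Y_N+Q(0,N,\infty)=\int_0^N\int_0^\infty g_{s,s+u}\,du\,ds.
\]
Proposition \ref{prop:moments} shows that $\Var\widetilde Y_N\le CA(N)^2$ for $N\ge1$. Put
\[
c_q(x):=\beta_q\int_{\R_+^2}G^{(q)}_{1,x}(u_1,u_2)\,du_1du_2,\qquad c:=\sum_{q\ge1}c_q.
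\]
By \eqref{eq:cov} and monotone convergence,
\begin{equation}\label{eq:varint}
\E[(J_{2q}\widetilde Y_N)^2]=2\int_0^N(N-x)c_q(x)\,dx,\qquad\Var\widetilde Y_N=2\int_0^N(N-x)c(x)\,dx.
\end{equation}
In particular, $c$ is locally integrable on $[0,\infty)$. We will use an elementary fact: if $f\ge0$ is locally integrable on $[0,\infty)$, $\nu\ge1$ and $b\in[0,\infty]$, then
\begin{equation}\label{eq:cesaro}
\lim_{x\to\infty}\frac{xf(x)}{(\log x)^{\nu-1}}=b
\quad\Longrightarrow\quad
\lim_{N\to\infty}\frac2{N(\log N)^\nu}\int_0^N(N-x)f(x)\,dx=\frac{2b}\nu.
\end{equation}

\medskip\noindent\textit{Case 1: $\frac3{2d}<H<\frac34$.} Monotone convergence in \eqref{eq:varint} gives $\kappa_q=2\int_0^\infty c_q$ and $\kappa=2\int_0^\infty c=\sigma^2>0$. This is finite by the upper bound on $\Var\widetilde Y_N$.

\medskip\noindent\textit{Case 2: $H=\frac3{2d}$, $d\ge3$.} We have $G^{(q)}_{1,x}(xv_1,xv_2)=x^{-2Hd}G^{(q)}_{x^{-2H},1}(v_1,v_2)$ and $2Hd=3$. Hence, as $x\uparrow\infty$,
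\[
xc_q(x)=\beta_q\int_{\R_+^2}G^{(q)}_{x^{-2H},1}\ \uparrow\ \beta_q\int_{\R_+^2}G^{(q)}_{0,1},
\qquad xc(x)\ \uparrow\ \int_{\R_+^2}F_{0,1}.
\]
By \eqref{eq:cesaro}, $\kappa_q=2\beta_q\int G^{(q)}_{0,1}$ and $\kappa=2\int F_{0,1}=2H\sigma^2>0$. Again, finiteness follows from the upper bound.

\medskip\noindent\textit{Case 3: $H=\frac34$.} We first show that only the second chaos contributes. The variable $\xi_U-J_2\xi_U$ has only components of order at least $4$. Hence \eqref{eq:tensor}, \eqref{eq:xi} and \eqref{eq:rhoij} give
\[
\|\eta_k-J_2\eta_k\|_2^2\le Cm(\ell_k)^2\sum_{U,V\in\Dc_k}\varrho(U,V)^4\le C2^km(\ell_k)^2=CN\omega_k^2.
\]
By \eqref{eq:omegasum}, $\|\overline{Y_N}-J_2Y_N\|_2$ is $O(\sqrt N)$ for $d\ge3$ and $O(\sqrt N\lambda_N)$ for $d=2$. In both cases it is $o(A(N))$. So $\kappa_q=0$ for $q\ge2$, and it remains to compute $\kappa_1$.

We can write $G^{(1)}_{1,x}(u_1,u_2)=\psi(u_1)\psi(u_2)M(x,u_1,u_2)^2$, where
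\[
\psi(u):=\frac{u^2}{(1+u^{3/2})^{\frac d2+1}},\qquad
M(x,u_1,u_2):=\frac{\mu(x,u_1,u_2)}{u_1u_2}=\frac38\int_{[0,1]^2}\frac{dw_1dw_2}{|x+u_2w_2-u_1w_1|^{1/2}}.
\]
We have $\sup_{a\in\R}\int_0^1|a+uw|^{-1/2}dw\le Cu^{-1/2}$. Also, $x+u_2w_2-u_1w_1\ge x/2$ when $x\ge2u_1$. These two facts give
\begin{equation}\label{eq:M}
M(x,u_1,u_2)^2\le\frac C{\max(x,u_1,u_2)}.
\end{equation}
Moreover, as $x\to\infty$,
\begin{equation}\label{eq:Mlim}
xM(x,u_1,u_2)^2\to\frac9{64}\quad\text{uniformly in }u_1,u_2\le\frac x{\log x}.
\end{equation}

If $d\ge3$, then $\psi$ is integrable and $\beta_1(\int_0^\infty\psi)^2=2d\Lambda^2$. By dominated convergence, $xc_1(x)\to\frac{9d}{32}\Lambda^2$. Thus \eqref{eq:cesaro} gives $\kappa_1=\frac{9d}{16}\Lambda^2=\frac32\sigma^2$.

If $d=2$, then $\psi(u)\le C/(1+u)$ and $u\psi(u)\to1$ as $u\to\infty$. By \eqref{eq:Mlim}, the region $u_1,u_2\le x/\log x$ contributes $(\frac9{64}\beta_1+o(1))(\log x)^2$ to $xc_1(x)$. On the complement we use \eqref{eq:M} and integrate the smaller variable first. Its contribution is at most
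\[
C\int_{x/\log x}^\infty\frac{x\log(1+u)}{u\max(x,u)}\,du=O(\log x\,\log\log x).
\]
Since $\beta_1=\frac1{4\pi^2}$, relation \eqref{eq:cesaro} with $\nu=3$ gives
\[
\kappa_1=\frac23\cdot\frac9{64}\cdot\frac1{4\pi^2}=\frac3{128\pi^2}=\Big(\frac32\Big)^3\frac1{144\pi^2}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:contr}
Let $\frac3{2d}\le H\le\frac34$ and $1\le r<n$. Let $h_N$ be the symmetric kernel such that $J_nY_N=I_n(h_N)$. Then $\|h_N\otimes_rh_N\|=o(A(N)^2)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
We regard $h_N$ as a Hilbert--Schmidt operator from $(\Hg^d)^{\otimes r}$ to $(\Hg^d)^{\otimes(n-r)}$. The contraction is the product of this operator with its adjoint. So, by Proposition \ref{prop:moments},
\[
\|h_N\otimes_rh_N\|\le\|h_N\|_{\rm op}\|h_N\|\le CA(N)\|h_N\|_{\rm op}.
\]
By \eqref{eq:dyadic} and \eqref{eq:xi}, $h_N=\sum_k\sum_{U\in\Dc_k}f_U$, where $f_U\in(\Hg_U^d)^{\otimes n}$ and $\|f_U\|\le Cm(\ell_k)$. Let $v\in(\Hg^d)^{\otimes r}$ and $v'\in(\Hg^d)^{\otimes(n-r)}$ be unit vectors. The Cauchy--Schwarz inequality and Lemma \ref{lem:schur} give
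\[
\sum_{U\in\Dc_k}|\Ip{f_U,v\otimes v'}|\le Cm(\ell_k)\sum_{U\in\Dc_k}\|\Pi_U^{\otimes r}v\|\,\|\Pi_U^{\otimes(n-r)}v'\|\le Cm(\ell_k)2^{k(2H-1)_+}.
\]
Hence
\[
\|h_N\|_{\rm op}\le C\sqrt N\sum_{k\ge0}\omega_k2^{-k\tau},\qquad\tau:=\tfrac12-(2H-1)_+\ge0.
\]
It suffices to show that the last sum is $o(\lambda_N^{\nu/2})$.

If $H<\frac34$, then $\tau>0$, and the sum is bounded by \eqref{eq:omega}. This settles $H=\frac3{2d}$, where $\nu=1$. If $\frac3{2d}<H<\frac34$, then $\theta>0$, so $\omega_k\to0$ for each fixed $k$, and the sum tends to zero by dominated convergence. If $H=\frac34$, then by \eqref{eq:omegasum} the sum is $O(1)$ for $d\ge3$, where $\nu=1$, and $O(\lambda_N)$ for $d=2$, where $\nu=3$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:moments} and \ref{thm:strong}}

In this section $N=\eps^{-\frac1{2H}}>1$. For $0\le T_1<T_2\le K$ and $h:=T_2-T_1$, we have
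\begin{equation}\label{eq:incr}
Y_{NT_2}-Y_{NT_1}=Y'+Q(0,NT_1,NT_2),\qquad Y':=\int_{NT_1}^{NT_2}\int_{NT_1}^tg_{s,t}\,ds\,dt.
\end{equation}
Since $B$ has stationary increments, $Y'$ has the law of $Y_{Nh}$, and $J_nY'$ has the law of $J_nY_{Nh}$.

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:moments}.}
By \eqref{eq:scaling}, \eqref{eq:norm}, \eqref{eq:rect}, \eqref{eq:incr} and Proposition \ref{prop:moments},
\[
\|Z_{T_2}^\eps-Z_{T_1}^\eps\|_p\le C\,\frac{A(Nh)+m(NK,Nh)}{A(N)}.
\]
The definition of $A$ gives $A(Nh)\le CA(N)h^\gamma$ for $h\le K$.

If $Hd>1$, we may take $\zeta=\gamma$ in \eqref{eq:minf}. As $m$ is symmetric, this gives
\[
m(NK,Nh)\le C(Nh)^\gamma\le CA(N)h^\gamma.
\]
If $Hd<1$, let $\zeta=1$, and if $Hd=1$, let $\zeta\in(0,1)$ be arbitrary. In both cases
\[
(1+v+w)^{-Hd}\le v^{-(Hd-1+\zeta)}w^{-(1-\zeta)},
\]
and the numbers $Hd-1+\zeta$ and $1-\zeta$ lie in $[0,1)$. Hence $m(NK,Nh)\le CN^{2-Hd}h^\zeta=CA(N)h^\zeta$. \qed

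\medskip
Since $Z_0^\eps=0$ and $p$ is arbitrary, Theorem \ref{thm:moments} and Kolmogorov's criterion \cite[Theorem I.2.1]{ReYo} yield
\begin{equation}\label{eq:holder}
\sup_{0<\eps<1/e}\E\big[\|Z^\eps\|_{C^{\alpha'}[0,K]}^p\big]<\infty\qquad(0<\alpha'<\gamma,\ 1\le p<\infty).
\end{equation}

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:main}.}

\smallskip\noindent\textit{Step 1.} We identify the finite-dimensional limits. By \eqref{eq:rect} and \eqref{eq:negl}, the term $Q(0,NT_1,NT_2)$ in \eqref{eq:incr} is $o(A(N))$ in $L^2(\Omega)$. Also $A(Nh)^2/A(N)^2\to h$. Proposition \ref{prop:var} therefore gives
\[
A(N)^{-2}\,\E\big[(J_{2q}Y_{NT_2}-J_{2q}Y_{NT_1})^2\big]\to\kappa_q(T_2-T_1).
\]
This includes the case $T_1=0$. By polarization, for all $T,T'\ge0$,
\[
A(N)^{-2}\,\E\big[J_{2q}(Y_{NT})J_{2q}(Y_{NT'})\big]\to\kappa_q\min(T,T').
\]

Fix $T_1,\dots,T_k>0$. We apply Theorem \ref{thm:PT} to the vector formed by the variables $A(N)^{-1}\overline{Y_{NT_i}}$ and the components of the vectors $N^{-H}B_{NT_i}$. The latter lie in the first chaos and their covariance does not depend on $N$. The former have only components of even order. Thus (i) follows from the last display, (ii) from Proposition \ref{prop:var}, and (iii) from Proposition \ref{prop:contr}. The limit is Gaussian and the two groups are uncorrelated, so it has the law of $(B_{T_i},\sqrt\kappa\,W_{T_i})_{i\le k}$, with $W$ independent of $B$.

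Since $(2H)^{-\nu}\kappa=\sigma^2$, relations \eqref{eq:scaling} and \eqref{eq:norm} show that the finite-dimensional distributions of $(B,Z^\eps)$ converge to those of $(B,\sigma W)$.

\smallskip\noindent\textit{Step 2.} Choose $\alpha<\alpha'<\frac12$. Bounded subsets of $C^{\alpha'}[0,K]$ are relatively compact in the separable Banach space $C^\alpha[0,K]$. By \eqref{eq:holder}, the family $Z^\eps$ is tight in $C^\alpha[0,K]$, so the pairs $(B,Z^\eps)$ are tight in the product space. With Step 1, this proves the convergence in law. If $\Phi$ is continuous and of polynomial growth, then \eqref{eq:holder} shows that the variables $\Phi(Z^\eps)$ are uniformly integrable. Hence their expectations converge. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:strong}.}
For each $T$, the variables $Z_T^\eps$ converge in $L^2(\Omega)$ by Theorem \ref{thm:known}(a) or (c). They are bounded in every $L^p(\Omega)$ by Theorem \ref{thm:moments}, so they converge in every $L^p(\Omega)$.

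Choose $\alpha<\alpha'<\gamma$. Let $0<h<1$, and let $\mathcal T\subset[0,K]$ be a finite set such that every point of $[0,K]$ is within distance $h$ of $\mathcal T$. Treating separately the increments over times shorter and longer than $h$, we get
\[
\|f\|_{C^\alpha[0,K]}\le Ch^{\alpha'-\alpha}\|f\|_{C^{\alpha'}[0,K]}+Ch^{-\alpha}\max_{T\in\mathcal T}|f(T)|.
\]
We apply this to $f=Z^\eps-Z^{\eps'}$, take $L^p(\Omega)$ norms and use \eqref{eq:holder}. Letting $\eps,\eps'\to0$ and then $h\to0$ shows that $Z^\eps$ is Cauchy in $L^p(\Omega;C^\alpha[0,K])$. Its limit is a continuous version of $Z$. \qed

\section{Technical lemmas}

All the estimates in this section follow from one duality inequality.

\begin{lemma}\label{lem:dual}
Let $f\in\Hg$ be a step function, extended by zero to $\R$. Let $\phi\in C^1(\R)$ be supported in an interval of length $2\ell$. Then
\[
\Big|\int_\R f\phi\Big|\le C\ell^{1-H}\|f\|\big(\sup|\phi|+\ell\sup|\phi'|\big).
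\]
\end{lemma}

\begin{proof}
The spectral representation of fractional Brownian motion gives
\[
\|f\|^2=c_H\int_\R|\hat f(y)|^2|y|^{1-2H}\,dy
\]
for some $c_H>0$. By Parseval's identity and the Cauchy--Schwarz inequality,
\[
\Big|\int_\R f\phi\Big|^2\le C\|f\|^2\int_\R|\hat\phi(y)|^2|y|^{2H-1}\,dy.
\]
Since $|\hat\phi|\le2\ell\sup|\phi|$, the integral over $|y|\le1/\ell$ is at most $C\ell^{2-2H}\sup|\phi|^2$. The integral over $|y|>1/\ell$ is at most
\[
\ell^{3-2H}\int_\R|y\hat\phi(y)|^2\,dy\le C\ell^{4-2H}\sup|\phi'|^2.\qedhere
\]
\end{proof}

For two intervals of equal length, the asymptotic behavior of $\varrho(U,V)$ was determined by Norros and Saksman \cite{NoSa}. We need an upper bound that allows different lengths.

\begin{lemma}\label{lem:angle}
If $\Delta:=\dist(U,V)\ge\max(|U|,|V|)$, then
\[
\varrho(U,V)\le C(|U||V|)^{1-H}\Delta^{2H-2}.
\]
\end{lemma}

\begin{proof}
Choose a smooth function $\chi_U$ with values in $[0,1]$ that equals $1$ on $U$, is supported within distance $|U|/4$ of $U$, and satisfies $|\chi_U'|\le C/|U|$. Choose $\chi_V$ in the same way. Put
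\[
\Psi(x,y):=H(2H-1)\chi_U(x)\chi_V(y)|x-y|^{2H-2}.
\]
On the support of $\Psi$ we have $|x-y|\ge\Delta/2$. Hence
\[
|\partial_x^i\partial_y^j\Psi|\le C|U|^{-i}|V|^{-j}\Delta^{2H-2}\qquad(i,j\in\{0,1\}).
\]
Let $f$ and $g$ be step functions supported in $U$ and $V$, respectively. Their supports are separated, so for every $H\in(0,1)$
\[
\Ip{f,g}=\int_\R f(x)\phi(x)\,dx,\qquad\phi(x):=\int_\R g(y)\Psi(x,y)\,dy.
\]
Lemma \ref{lem:dual}, applied to $\Psi(x,\cdot)$ and $\partial_x\Psi(x,\cdot)$, gives
\[
\sup|\phi|+|U|\sup|\phi'|\le C|V|^{1-H}\Delta^{2H-2}\|g\|.
\]
A second application of the lemma, to $f$ and $\phi$, completes the proof.
\end{proof}

Let $U_1,\dots,U_{2^k}$ be the intervals of $\Dc_k$ in their natural order. Lemma \ref{lem:angle} and the trivial bound $\varrho\le1$ give
\begin{equation}\label{eq:rhoij}
\varrho(U_i,U_j)\le C(1+|i-j|)^{2H-2}.
\end{equation}

\begin{lemma}\label{lem:schur}
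For every $r\ge1$ and $v\in(\Hg^d)^{\otimes r}$,
\[
\sum_{U\in\Dc_k}\|\Pi_U^{\otimes r}v\|^2\le C2^{k(2H-1)_+}\|v\|^2.
\]
The same holds for $v\in\Hg$ with $r=1$. If $H\le\frac12$, then $\|\Pi_U\one_{[s,t]}\|\le C\ell_k^H$ for all $U\in\Dc_k$ and $[s,t]\subset[0,N]$.
\end{lemma}

\begin{proof}
Let $S_k:=\max_{U\in\Dc_k}\sum_{V\in\Dc_k}\varrho(U,V)$. Then $S_k\le C2^{k(2H-1)_+}$. For $H\ne\frac12$ this follows from \eqref{eq:rhoij}. For $H=\frac12$ the spaces $\Hg_U$, $U\in\Dc_k$, are orthogonal, so $S_k=1$.

Put $v_U:=\Pi_U^{\otimes r}v$ and $\Sigma:=\sum_U\|v_U\|^2$. By \eqref{eq:tensor},
\[
\Sigma=\Big\langle v,\sum_Uv_U\Big\rangle\le\|v\|\Big(\sum_{U,V}\varrho(U,V)\|v_U\|\|v_V\|\Big)^{1/2}\le\|v\|(S_k\Sigma)^{1/2}.
\]
Thus $\Sigma\le S_k\|v\|^2$. For the last assertion, we note that
\[
\|\Pi_U\one_{[s,t]}\|\le\sum_{V\in\Dc_k}\varrho(U,V)\|\one_{[s,t]\cap V}\|\le S_k\ell_k^H.\qedhere
\]
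\end{proof}

The last lemma uses the classical moment method based on strong local nondeterminism, a property due to Pitt \cite{Pi}. We derive the form we need from Lemma \ref{lem:dual}.

\begin{lemma}\label{lem:rect}
There is a constant $C$, depending only on $d$ and $H$, such that for every integer $n\ge1$ and all $0\le a<b<c\le\infty$,
\[
\E[Q(a,b,c)^n]\le C^n(n!)^2\,m(b-a,c-b)^n.
\]
\end{lemma}

\begin{proof}
Suppose that a step function $f$ has a jump of size $\pm1$ at $x_0$ and no other jump in $(x_0-\ell,x_0+\ell)$. Fix $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$, and let $\phi(x):=\ell^{-1}\chi'((x-x_0)/\ell)$. Then $|\int f\phi|=1$, so Lemma \ref{lem:dual} gives
\begin{equation}\label{eq:lnd}
\|f\|\ge C^{-1}\ell^H.
\end{equation}

Take distinct points $s_1,\dots,s_n\in(a,b)$ and $t_1,\dots,t_n\in(b,c)$. Define
\[
\mathcal S_i:=\{b,s_1,\dots,s_{i-1}\},\qquad\mathcal T_i:=\{b,t_1,\dots,t_{i-1}\},
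\]
and $v_i:=\dist(s_i,\mathcal S_i)$, $w_i:=\dist(t_i,\mathcal T_i)$. Given the increments $B_{t_j}-B_{s_j}$ for $j<i$, the vector $B_{t_i}-B_{s_i}$ is Gaussian with covariance $\tau_i^2$ times the identity, where
\[
\tau_i=\inf_{y_1,\dots,y_{i-1}\in\R}\Big\|\one_{[s_i,t_i]}-\sum_{j<i}y_j\one_{[s_j,t_j]}\Big\|.
\]
The point $b$ separates all the $s_j$ from all the $t_j$. So \eqref{eq:lnd} applies at $s_i$ with $\ell=v_i$ and at $t_i$ with $\ell=w_i$. It follows that $\tau_i\ge C^{-1}(v_i+w_i)^H$. The conditional expectation of $g_{s_i,t_i}$ is therefore at most
\[
(2\pi(1+\tau_i^2))^{-d/2}\le C(1+v_i+w_i)^{-Hd}.
\]
Conditioning successively, we obtain
\[
\E\Big[\prod_{i=1}^ng_{s_i,t_i}\Big]\le C^n\prod_{i=1}^n\ \sum_{x\in\mathcal S_i,\ y\in\mathcal T_i}(1+|s_i-x|+|t_i-y|)^{-Hd}.
\]
We integrate in $(s_n,t_n)$, then in $(s_{n-1},t_{n-1})$, and so on. The $i$th factor has $i^2$ terms, and the integral of each over $(s_i,t_i)\in(a,b)\times(b,c)$ is at most $4m(b-a,c-b)$. This gives the stated bound.
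\end{proof}

\begin{thebibliography}{99}

\bibitem{CaYo} J.-Y. Calais and M. Yor. Renormalisation et convergence en loi pour certaines int\'egrales multiples associ\'ees au mouvement brownien dans $\R^d$. \emph{S\'eminaire de Probabilit\'es XXI}, Springer, 1987, 375--403.

\bibitem{CaNoNu} S. Campese, I. Nourdin and D. Nualart. Continuous Breuer--Major theorem: tightness and nonstationarity. \emph{Ann. Probab.} 48 (2020), 147--177.

\bibitem{HuNu} Y. Hu and D. Nualart. Renormalized self-intersection local time for fractional Brownian motion. \emph{Ann. Probab.} 33 (2005), 948--983.

\bibitem{HuNuSo} Y. Hu, D. Nualart and J. Song. Integral representation of renormalized self-intersection local times. \emph{J. Funct. Anal.} 255 (2008), 2507--2532.

\bibitem{JaNu} A. Jaramillo and D. Nualart. Functional limit theorem for the self-intersection local time of the fractional Brownian motion. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55 (2019), 480--527. arXiv:1701.05289.

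\bibitem{JuMa} P. Jung and G. Markowsky. On the Tanaka formula for the derivative of self-intersection local time of fractional Brownian motion. \emph{Stochastic Process. Appl.} 124 (2014), 3846--3868.

\bibitem{LG} J.-F. Le Gall. Sur le temps local d'intersection du mouvement brownien plan et la m\'ethode de renormalisation de Varadhan. \emph{S\'eminaire de Probabilit\'es XIX}, Springer, 1985, 314--331.

\bibitem{NoSa} I. Norros and E. Saksman. Local independence of fractional Brownian motion. \emph{Stochastic Process. Appl.} 119 (2009), 3155--3172.

\bibitem{NoNu} I. Nourdin and D. Nualart. The functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176 (2020), 203--218.

\bibitem{Nu} D. Nualart. \emph{The Malliavin Calculus and Related Topics}. Second edition, Springer, 2006.

\bibitem{NuPe} D. Nualart and G. Peccati. Central limit theorems for sequences of multiple stochastic integrals. \emph{Ann. Probab.} 33 (2005), 177--193.

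\bibitem{PeTu} G. Peccati and C. A. Tudor. Gaussian limits for vector-valued multiple stochastic integrals. \emph{S\'eminaire de Probabilit\'es XXXVIII}, Springer, 2005, 247--262.

\bibitem{Pi} L. D. Pitt. Local times for Gaussian vector fields. \emph{Indiana Univ. Math. J.} 27 (1978), 309--330.

\bibitem{ReYo} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Ro} J. Rosen. The intersection local time of fractional Brownian motion in the plane. \emph{J. Multivariate Anal.} 23 (1987), 37--46.

\bibitem{Va} S. R. S. Varadhan. Appendix to K. Symanzik, Euclidean quantum field theory. In \emph{Local Quantum Theory} (R. Jost, ed.), Academic Press, 1969.

\bibitem{Yo} M. Yor. Renormalisation et convergence en loi pour les temps locaux d'intersection du mouvement brownien dans $\R^3$. \emph{S\'eminaire de Probabilit\'es XIX}, Springer, 1985, 350--365.

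\end{thebibliography}

\end{document}
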